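\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\ra}{\mathrm a}
\newcommand{\rb}{\mathrm b}
\newcommand{\rc}{\mathrm c}
\newcommand{\rd}{\mathrm d}
\newcommand{\cT}{\mathcal T}
\newcommand{\mX}{\mathfrak X}
\newcommand{\e}{\varepsilon}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}
\title{Optimal upper functions for positive random functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all upper functions for collections $\{\Psi(\chi_\theta),\,\theta\in\Theta\}$, where $\Psi$ is a positive sub-additive functional and the values and increments of $\chi$ satisfy given Bernstein inequalities. No entropy condition is imposed. For any function $U$, the worst-case probability of crossing $U$ and the worst-case moments of the overshoot are determined within the factor $e$, with no change in $U$, by chaining along random chains. Ordinary chaining can miss the leading constant. Up to numerical factors in $U$, we also give necessary and sufficient metric conditions. For $\mathbb L_p$-norms of kernel Wiener integrals we find the upper function with the exact constant, uniformly over anisotropic bandwidths, under an optimal logarithmic condition on the kernel.

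\smallskip\noindent
{\it AMS subject classifications:} 60E15, 60G15, 60G17.

\noindent{\it Keywords:} upper function, generic chaining, random chain, Gaussian random function.
\end{abstract}

\section{Introduction}

An inequality that holds at each fixed value of a parameter usually has to be weakened before it holds at all values at once. The law of the iterated logarithm and the logarithmic loss in adaptive estimation are two familiar forms of this effect. How much weakening is really needed? We answer this question in the abstract framework of \citet{L12}.

Let $\Theta$ be a set, let $\chi_\theta$, $\theta\in\Theta$, be random elements of a linear space, and let $\Psi\ge0$ be a sub-additive functional on that space. Fix functions $A,B:\Theta\to\bR_+$, semi-metrics $\ra,\rb$ on $\Theta$, and $\rc\ge1$.

\begin{assumption}\label{ass}
For all $s,t\in\Theta$, $\Psi(\chi_t)$ and $\Psi(\chi_t-\chi_s)$ are random variables, and for all $x>0$
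\[
\rP\{\Psi(\chi_t)\ge x\}\le \rc\exp\Big\{-\frac{x^2}{A^2(t)+B(t)x}\Big\},\quad
\rP\{\Psi(\chi_t-\chi_s)\ge x\}\le \rc\exp\Big\{-\frac{x^2}{\ra^2(s,t)+\rb(s,t)x}\Big\}.
\]
\end{assumption}

Denote by $\mX$ the class of all families $(\chi,\Psi)$ satisfying this assumption. For $U:\Theta\to[0,\infty]$ and $q\ge1$ put
\[
\rP^*(U)=\sup_{\mX}\rP\Big\{\sup_{\theta\in\Theta}\big[\Psi(\chi_\theta)-U(\theta)\big]>0\Big\},\qquad
\mathrm M_q^*(U)=\sup_{\mX}\rE\sup_{\theta\in\Theta}\big[\Psi(\chi_\theta)-U(\theta)\big]_+^q .
\]
The function $U$ is an \emph{upper function} when one of these quantities is below a prescribed level.

\begin{remark}
Probabilities and expectations involving a supremum are understood throughout as upper bounds over finite subsets of the index set. This is their usual meaning if $\Theta$ is countable. It is also their usual meaning if $\Theta$ is separable and $\theta\mapsto\Psi(\chi_\theta)$ is continuous, since the graph of $U$ then has a countable dense subset.
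\end{remark}

The main general results of \citet[Propositions 1--3]{L12} construct upper functions under Assumption \ref{ass}, continuity and an entropy condition. These functions exceed the pointwise bound $A\sqrt z+Bz$, and the excess is called the price to pay for uniformity. Lepski asks whether this price is necessary, and doubts that the question can be settled at this level of generality. We address three problems.
\begin{itemize}
\item How large are $\rP^*(U)$ and $\mathrm M_q^*(U)$ for a given $U$? Theorem \ref{th1} determines both within the factor $e$.
\item Which functions are upper functions, in terms of the geometry of $\Theta$? Theorems \ref{th2} and \ref{th3} give conditions that are necessary and sufficient up to numerical factors.
\item What is the optimal form of the bound for $\mathbb L_p$-norms of Wiener integrals in \citet[Theorem 1]{L12}? Theorem \ref{th4} gives the exact constant and replaces smoothness of order $\gamma>d/2$ by a sharp logarithmic condition.
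\end{itemize}

Constant upper functions belong to the theory of majorizing measures and generic chaining. See \citet{T90} and \citet{B12} for classes of processes defined by increment conditions, \citet{D15} for mixed tails, and \citet{BDOS} for optimal chaining trees. The two-sided results of this theory hold up to a constant factor in the size of the supremum. The same is true of the results on expected suprema of Gaussian processes with drift discussed by \citet{vH}.

The closest work on non-constant upper functions is recent. \citet{Xu} obtained Gaussian upper functions from majorizing measures. \citet{HS} removed the extra logarithms from that bound and treated mixed tails, including those of Assumption \ref{ass}. Part (i) of our Theorem \ref{th2} is a variant of their result. These two papers give sufficient conditions. To our knowledge, the following are new: the converse for an arbitrary $U$, the characterization for moments, and the two-sided estimate of Theorem \ref{th1}, in which $U$ is not multiplied by any constant. Proposition \ref{pr1} shows that the last of these is out of reach of chaining with a union bound.

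\paragraph{Organization of the paper}
Section \ref{s2} contains the general results and Section \ref{s3} those on Gaussian random functions. They are proved in Sections \ref{s4} and \ref{s5}. One technical lemma is proved in the Appendix.

\section{General setting}\label{s2}

\subsection{Two-sided inequalities for an arbitrary upper function}

Add to $\Theta$ a root $o$, and put $\chi_o=0$, $\ra(o,t)=A(t)$, $\rb(o,t)=B(t)$. A \emph{link} is a pair $\ell=(s,t)$ with $s\in\Theta\cup\{o\}$, $t\in\Theta$, $s\neq t$. Write $\Delta_\ell=\chi_t-\chi_s$, and let $W_\ell\ge0$ be a random variable with
\[
\rP\{W_\ell\ge x\}=G_\ell(x):=1\wedge\rc\exp\Big\{-\frac{x^2}{\ra^2(\ell)+\rb(\ell)x}\Big\},\qquad x>0 .
\]
Assumption \ref{ass} says that $\Psi(\Delta_\ell)$ is stochastically dominated by $W_\ell$ for every link.

A \emph{chain} to $\theta$ is a sequence of distinct points $o=t_0,t_1,\dots,t_n=\theta$, identified with its links $(t_{j-1},t_j)$. A \emph{scheme} for a pair $i=(\theta,u)\in\Theta\times(0,\infty)$ has two components:
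\begin{itemize}
\item a random chain to $\theta$ with finitely many values; $\varphi_i(\ell)$ denotes the probability that it contains $\ell$;
\item thresholds $x_i(\ell)\ge0$ such that the margin $\lambda_i=u-\sum_\ell\varphi_i(\ell)x_i(\ell)$ is positive.
\end{itemize}
With a scheme we associate the functions
\[
\psi_{i,\ell}(v)=\lambda_i^{-1}\varphi_i(\ell)\big[v-x_i(\ell)\big]_+ .
\]

A \emph{loss} is a function $L:\Theta\times\bR_+\to\bR_+$ such that each $L(\theta,\cdot)$ is non-decreasing, left-continuous and vanishes at $0$. Put
\[
R(L)=\sup_{\mX}\rE\sup_{\theta\in\Theta}L\big(\theta,\Psi(\chi_\theta)\big).
\]
The losses $\mathbf 1\{u>U(\theta)\}$ and $[u-U(\theta)]_+^q$ give $\rP^*(U)$ and $\mathrm M^*_q(U)$. Define the \emph{capacity}
\begin{equation}\label{cap}
\Cp(L)=\sup_I\;\inf\Big\{m+\sum_\ell\rE\max_{i\in I}\big[L(i)-m\big]_+\psi_{i,\ell}(W_\ell)\Big\}.
\end{equation}
Here $I$ runs over the finite subsets of $\Theta\times(0,\infty)$, and the infimum is over $m\ge0$ and over schemes for the pairs $i\in I$. Each expectation in \eqref{cap} is a one-dimensional integral.

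\begin{theorem}\label{th1}
For any $\Theta,A,B,\ra,\rb$, any $\rc\ge1$ and any loss $L$,
\[
e^{-1}\Cp(L)\le R(L)\le\Cp(L).
\]
In particular, for any $U:\Theta\to[0,\infty]$,
\[
e^{-1}C(U)\le\rP^*(U)\le C(U),\qquad
C(U):=1\wedge\sup_I\;\inf_{\rm schemes}\sum_\ell\rE\max_{i\in I}\psi_{i,\ell}(W_\ell),
\]
where $I$ runs over the finite subsets of $\{(\theta,u):u>U(\theta)\}$.
\end{theorem}

\paragraph{Discussion}
Any probability or moment inequality that follows from Assumption \ref{ass} can thus be proved by random chains, with the same upper function and with the right-hand side multiplied by $e$. The factor $e$ is attained. If $\Theta$ is a point, $A=0$, $B=\rc=1$ and $U\ge1$, then $\rP^*(U)=e^{-U}$ and $C(U)=e^{1-U}$.

The lower bound uses only real-valued $\chi$ with $\Psi(x)=[x]_+$. Multiplying $\chi$ by an independent fair $\{0,1\}$-valued variable gives the lower bound for $\Psi(x)=|x|$, with $2e$ in place of $e$. The form of the tails $G_\ell$ enters only through their log-concavity and their continuity on $(0,\infty)$.

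The ingredients of the proof have a history. Averaged chains appear in \citet{AB}. A duality argument for sample boundedness, going back to Assouad, is used in \citet{T90}. Thresholds on the edges of a network with given marginal laws appear in \citet{MN}. The passage from an indicator to a convex function at the cost of the factor $e$ is due to Kemperman; see \citet{Be}.

Ordinary chaining assigns a level $z(\ell)$ to each link, takes a union bound, and follows the best chain to each point. Even with the best levels, it can miss the leading constant.

\begin{proposition}\label{pr1}
Let $n\ge2$ and $z=3\ln n$. There are finite sets $\Theta'\subset\Theta$ and a metric $\rb$ on $\Theta\cup\{o\}$ such that the following holds with $B=\rb(o,\cdot)$, $A=\ra=0$ and $\rc=1$.
\begin{itemize}
\item[(i)] Every family in $\mX$ satisfies $\rP\{\max_{\theta\in\Theta'}\Psi(\chi_\theta)>20\ln n+11\}\le e^{-z}$.
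\item[(ii)] If $\sum_\ell e^{-z(\ell)}\le e^{-z}$, then for some $\theta\in\Theta'$ every chain $\gamma$ to $\theta$ satisfies
$\sum_{\ell\in\gamma}\rb(\ell)z(\ell)\ge21\ln n-C$, where $C$ is an absolute constant.
\end{itemize}
\end{proposition}

The example adapts the integrality gap of \citet{ZK} for directed Steiner trees.

\subsection{Metric characterization of upper functions}

If numerical factors in $U$ are disregarded, the capacity can be replaced by an explicit condition. For $z>0$ put
\[
d_z=\ra\sqrt z+\rb z,\qquad \sigma_z(\theta)=\inf_{s\in\Theta}\big[d_z(o,s)+d_z(s,\theta)\big].
\]
In the usual situation, where $|A(s)-A(t)|\le\ra(s,t)$ and $|B(s)-B(t)|\le\rb(s,t)$, we simply have $\sigma_z=A\sqrt z+Bz$.

Call a sequence $\cT=(T_k)_{k\ge1}$ of subsets of $\Theta$ \emph{admissible} if $\operatorname{card}T_k\le\exp(2^k)$ for all $k$. Set
\[
\Gamma_\cT(\theta)=\sum_{k\ge1}\min\big\{\sigma_{2^k}(\theta),\,d_{2^k}(\theta,T_k)\big\},
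\]
the distance to the empty set being infinite.

\begin{theorem}[Probability bound]\label{th2}
Let $z\ge1$.
\begin{itemize}
\item[(i)] $\rP^*(8\sigma_z+12\Gamma_\cT)\le\rc e^{-z}$ for every admissible $\cT$.
\item[(ii)] If $\rP^*(U)\le e^{-z}$, then there is an admissible $\cT$ such that $\sigma_z\le2U$ and $\Gamma_\cT\le90U$ everywhere on $\Theta$.
\end{itemize}
\end{theorem}

For $q\ge1$ and $\delta>0$ put
\[
z_{q,\delta}(\theta)=q\ln\big(e+\sigma_q(\theta)/\delta\big),\qquad
\Sigma_{q,\delta}(\theta)=\sigma_{z_{q,\delta}(\theta)}(\theta).
\]

\begin{theorem}[Moment bound]\label{th3}
Let $q\ge1$ and $\delta>0$.
\begin{itemize}
\item[(i)] $\mathrm M_q^*(64\Sigma_{q,\delta}+12\Gamma_\cT)\le\rc\delta^q$ for every admissible $\cT$.
\item[(ii)] If $\mathrm M_q^*(U)\le\delta^q$, then there is an admissible $\cT$ such that $\Sigma_{q,\delta}\le10(U+e\delta)$ and $\Gamma_\cT\le90(U+e\delta)$ everywhere on $\Theta$.
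\end{itemize}
\end{theorem}

\begin{remark}
The hypotheses of parts (ii) are used only for real-valued families whose paths are Lipschitz with respect to $\ra\vee\rb$, with $\Psi=|\cdot|$ and $\rc=1$. So the conclusions also apply to upper functions whose proof requires continuous paths, such as those of \citet{L12}.
\end{remark}

\paragraph{Price to pay for uniformity}
Up to constants, $\sigma_z$ is the best pointwise bound; see \eqref{tail} and \eqref{two} below. For the probability bound there is no price to pay if and only if $\Gamma_\cT\lesssim\sigma_z$ for some admissible $\cT$.

The moment bound costs exactly one more term, $\Sigma_{q,\delta}$, and this term does not depend on the size of $\Theta$. Suppose that $\sigma_z=A\sqrt z$ and $\underline A:=\inf A>0$, and take $\delta=\underline A e^{-z/q}$. Then $\Sigma_{q,\delta}$ is of order
$A\sqrt{z+q\ln(eqA/\underline A)}$.
So the logarithmic price in \citet[Proposition 2]{L12} is necessary at every point.

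The iterated logarithm in the probability bound of that proposition is also necessary, with the constant one.

\begin{proposition}\label{pr2}
Suppose that $|A(s)-A(t)|\le\ra(s,t)$ on $\Theta$, and let $\e\in(0,1)$. Let $\theta_1,\dots,\theta_n\in\Theta$ and $y_1,\dots,y_n>0$ satisfy
\[
A(\theta_{j+1})\le(\e/2)A(\theta_j),\qquad U(\theta_j)<(1-\e)A(\theta_j)\sqrt{y_j}.
\]
Then $\rP^*(U)\ge1\wedge\frac12\sum_je^{-y_j}$.
\end{proposition}

For example, let $A$ take all values in $[\underline A,\overline A]$, fix $z\ge1$ and $\kappa\in[0,1)$, and put
$U=A\sqrt{z+\kappa\ln\ln(eA/\underline A)}$.
Choose $\e$ with $(1-\e)^2>\kappa$. The sum in Proposition \ref{pr2} then diverges as $\overline A/\underline A\to\infty$, so $\rP^*(U)=1$ once this ratio is large.

\section{Gaussian random functions}\label{s3}

\subsection{Upper functions for a given Gaussian function}

The lower bounds of Section \ref{s2} concern the whole class $\mX$. A particular family, such as an empirical process, may have smaller upper functions. For Gaussian moment bounds this does not happen.

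Let $\chi$ be a centered Gaussian function and $\Psi=|\cdot|$. Assumption \ref{ass} holds with $A^2(t)=2\rE\chi_t^2$, $\ra^2(s,t)=2\rE(\chi_s-\chi_t)^2$, $B=\rb=0$ and $\rc=2$.

\begin{corollary}\label{cor}
If $\rE\sup_\theta[|\chi_\theta|-U(\theta)]_+^q\le\delta^q$ for this one function $\chi$, then
$\Sigma_{q,\delta}+\Gamma_\cT\le C(U+\delta)$
for some admissible $\cT$. Here $C$ is an absolute constant.
\end{corollary}

The analogue for the probability bound is false. If $\chi_\theta=\theta g$, $\theta\in(0,1]$, with $g$ standard normal, then $U=A\sqrt z$ is crossed with probability at most $e^{-z}$. But $\rP^*(CU)=1$ for every $C$, by Proposition \ref{pr2}.

\subsection{Upper functions for $\mathbb L_p$-norms of Wiener integrals}

Let $Q=[-1/2,1/2]^d$, and let $K\in\mathbb L_2(\bR^d)$ vanish outside $Q$, with $\|K\|_2=1$. Let $b$ be white noise on $\bR^d$. For $h\in(0,1]^d$ put $V_h=h_1\cdots h_d$ and
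\[
\xi_h(t)=V_h^{-1}\int K\big((t-u)/h\big)\,b(\rd u).
\]
Vectors are multiplied and divided coordinate-wise. For random fields, $\|\cdot\|_p$ is the norm of $\mathbb L_p(Q)$; a larger cube reduces to $Q$ by scaling. Put $\bar p=p\vee2$ and $\mathrm m_p=(\rE|g|^p)^{1/p}$. Our only condition on the kernel concerns its Fourier transform:
\begin{equation}\label{log}
\int|\widehat K(\omega)|^2\ln(e+|\omega|)\,\rd\omega<\infty .
\end{equation}

\begin{theorem}\label{th4}
(i) Let \eqref{log} hold and let $1\le p<\infty$. There is a bounded non-decreasing function $\varrho\ge0$ on $(0,1]$, with $\varrho(0+)=0$, such that for all $v\in(0,1]$, $\e>0$ and $q\ge1$
\begin{gather*}
\rP\Big\{\sup_{h:\,V_h\le v}\big|V_h^{1/2}\|\xi_h\|_p-\mathrm m_p\big|>\varrho(v)+\e\Big\}\le\exp\big\{-\tfrac12\e^2v^{-2/\bar p}\big\},\\
\rE\sup_{h:\,V_h\le v}\Big[\|\xi_h\|_p-\big(\mathrm m_p+\varrho(v)+\e\big)V_h^{-1/2}\Big]_+^q
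\le C(p,q,\e)\,v^{\frac q{\bar p}-\frac q2}\exp\big\{-\tfrac12\e^2v^{-2/\bar p}\big\}.
\end{gather*}
(ii) Let $w:\bR_+\to[1,\infty)$ be measurable and locally bounded, with $w(r)=o(\ln r)$ as $r\to\infty$. There is a continuous kernel $K$ with $\int|\widehat K(\omega)|^2w(|\omega|)\rd\omega<\infty$ and the following property. Almost surely, $\|\xi_{(h,\dots,h)}\|_1$ is unbounded as $h$ ranges over the rationals of any non-degenerate subinterval of $(0,1]$.
\end{theorem}

Theorem 1 of \citet{L12} concerns $p\ge2$, isotropic bandwidths and kernels of H\"older smoothness $\gamma>d/2$. It follows from (i) with $\e=1$ and $v=(h^{(\max)})^d$. \citet{L16} obtained anisotropic bounds of order $V_h^{-1/2}$, without the exact constant, for Lipschitz product kernels and bandwidths on a geometric grid. That paper also allows the bandwidth to depend on the point, which we do not consider.

Condition \eqref{log} holds under any positive H\"older or Sobolev smoothness, and in particular for the indicator of a cube. By (ii), the logarithm cannot be replaced by a weight of smaller order, for any $p$. The constant $\mathrm m_p$ is exact because the first inequality in (i) is two-sided.

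\section{Proofs of Theorems \ref{th1}--\ref{th3} and Propositions \ref{pr1}--\ref{pr2}}\label{s4}

\subsection{Proof of Theorem \ref{th1}}

Write $i=(\theta_i,u_i)$. The statement on $\rP^*(U)$ follows from the general one, because for an indicator loss the expression in \eqref{cap} is affine in $m\in[0,1]$.

\paragraph{Upper bound}
Fix $I$, $m$ and the schemes. Suppose that $\Psi(\chi_{\theta_i})\ge u_i$. By sub-additivity, $\sum_{\ell\in\gamma}\Psi(\Delta_\ell)\ge u_i$ for every chain $\gamma$ to $\theta_i$. Averaging over the random chain gives
$\sum_\ell\varphi_i(\ell)[\Psi(\Delta_\ell)-x_i(\ell)]\ge\lambda_i$,
so $\sum_\ell\psi_{i,\ell}(\Psi(\Delta_\ell))\ge1$. Therefore
\[
\max_{i\in I}L(i)\mathbf 1\{\Psi(\chi_{\theta_i})\ge u_i\}\le m+\sum_\ell\max_{i\in I}[L(i)-m]_+\psi_{i,\ell}\big(\Psi(\Delta_\ell)\big).
\]
Each summand is non-decreasing in $\Psi(\Delta_\ell)$. Hence the expectation of the left-hand side is at most $\Cp(L)$. Let $I$ increase to $F\times(\mathbb Q\cap(0,\infty))$, where $F\subset\Theta$ is finite. Left-continuity and monotone convergence give $R(L)\le\Cp(L)$.

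\paragraph{Lower bound}
Assume that $R(L)<\infty$. Fix a non-empty finite $I$ and $\eta>0$.

$1^0$. Let $\bar u=\max_iu_i$ and $\mathcal Y=[0,\bar u]^\Theta$. For $y\in\mathcal Y$ and $\ell=(s,t)$ put
\[
y_o=0,\qquad \nabla_\ell y=y_t-y_s,\qquad H(y)=\max_{i\in I}L(i)\mathbf 1\{y_{\theta_i}\ge u_i\}.
\]
For a Radon probability measure $P$ on the compact space $\mathcal Y$ and finitely supported weights $w(\ell,x)\ge0$, $x>0$, set
\[
f(P,w)=\int H\,\rd P-\sum_{\ell,x}w(\ell,x)\big[P\{\nabla_\ell y>x\}-G_\ell(x)\big].
\]
This function is affine in each argument. It is upper semicontinuous in $P$, which ranges over a weakly compact convex set. Under these conditions the minimax theorem of \citet{Fan} gives $\inf_w\sup_Pf=\sup_P\inf_wf$.

Now $\inf_wf(P,w)=-\infty$ unless $P\{\nabla_\ell y>x\}\le G_\ell(x)$ for all $\ell$ and $x$. In the latter case the coordinate process, with $\Psi=[\cdot]_+$, belongs to $\mX$, since $G_\ell$ is continuous on $(0,\infty)$. Then $\int H\,\rd P\le R(L)$. Thus $\sup_Pf(P,w)\le R(L)+\eta$ for some $w$. Testing on point masses, we obtain a number $w_0$ with
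\begin{equation}\label{dual}
H(y)\le w_0+\sum_{\ell,x}w(\ell,x)\mathbf 1\{\nabla_\ell y>x\}\quad\forall y\in\mathcal Y,\qquad
w_0+\sum_{\ell,x}w(\ell,x)G_\ell(x)\le R(L)+\eta .
\end{equation}
Taking $y=0$ shows that $w_0\ge0$.

$2^0$. For each $(\ell,x)$ there is a non-decreasing, convex, piecewise linear function $k_{\ell,x}$ on $\bR_+$ with
\[
k_{\ell,x}\ge\mathbf 1_{(x,\infty)},\qquad \rE k_{\ell,x}(W_\ell)\le eG_\ell(x).
\]
If $G_\ell(x)=1$, take $k_{\ell,x}=1$. If $W_\ell=0$ a.s., take $k_{\ell,x}(v)=v/x$. Otherwise $0<G_\ell(x)<1$. Extended by $1$ to $(-\infty,0]$, the function $G_\ell$ is log-concave, because $v^2/(\ra^2+\rb v)$ is convex and increasing on $\bR_+$ and $\rc\ge1$. So $G_\ell(v)\le G_\ell(x)e^{-\beta(v-x)}$ for some $\beta>0$ and all real $v$. Take $k_{\ell,x}(v)=[1+\beta(v-x)]_+$. Then
\[
\rE k_{\ell,x}(W_\ell)=\beta\int_{x-1/\beta}^\infty G_\ell(v)\,\rd v\le eG_\ell(x).
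\]
Put
\[
m=w_0+\sum_{\ell,x}w(\ell,x)k_{\ell,x}(0),\qquad
g_\ell=\sum_xw(\ell,x)\big[k_{\ell,x}-k_{\ell,x}(0)\big].
\]
Then $g_\ell\ge0$, $g_\ell(0)=0$ and
\begin{equation}\label{cost}
m+\sum_\ell\rE g_\ell(W_\ell)\le e\big(R(L)+\eta\big).
\end{equation}

$3^0$. Choose a finite $F\subset\Theta$ such that $F\cup\{o\}$ contains all the $\theta_i$ and the endpoints of all links charged by $w$. From now on, links and chains lie in $F\cup\{o\}$.

Fix $i$ with $L(i)>m$. Let the numbers $v_\ell\ge0$ satisfy
\begin{equation}\label{lp}
\sum_{\ell\in\gamma}v_\ell\ge u_i\quad\text{for every chain $\gamma$ to }\theta_i .
\end{equation}
For $t\in F$ let $y_t$ be the smallest $v$-length of a chain to $t$, truncated at $\bar u$, and let $y_t=0$ outside $F$. Then $\nabla_\ell y\le v_\ell$ and $y_{\theta_i}\ge u_i$. By \eqref{dual}, $\sum_\ell g_\ell(v_\ell)\ge L(i)-m$.

Minimizing $\sum_\ell g_\ell(v_\ell)$ subject to \eqref{lp} is a feasible linear program. By duality there are multipliers $\kappa_\gamma\ge0$ such that
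\[
L(i)-m\le\kappa u_i-\sum_\ell g_\ell^*\Big(\sum_{\gamma\ni\ell}\kappa_\gamma\Big),
\quad\text{where}\quad\kappa=\sum_\gamma\kappa_\gamma,\quad g_\ell^*(\beta)=\sup_{v\ge0}\big[\beta v-g_\ell(v)\big].
\]
Since $g_\ell^*\ge0$, we have $\kappa>0$.

Let the random chain equal $\gamma$ with probability $\kappa_\gamma/\kappa$. If $\varphi_i(\ell)>0$, define $x_i(\ell)$ by $\kappa\varphi_i(\ell)x_i(\ell)=g_\ell^*(\kappa\varphi_i(\ell))$. Otherwise put $x_i(\ell)=0$. The last display gives $\kappa\lambda_i\ge L(i)-m>0$, so this is a scheme. Moreover,
\[
[L(i)-m]\,\psi_{i,\ell}(v)\le\kappa\varphi_i(\ell)[v-x_i(\ell)]_+\le g_\ell(v),\qquad v\ge0 .
\]
For the pairs with $L(i)\le m$ take any scheme. By \eqref{cost}, the infimum in \eqref{cap} is at most $e(R(L)+\eta)$. Since $I$ and $\eta$ are arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{th2}}

\paragraph{Preliminaries}
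For $\lambda\ge1$ we have $\sqrt\lambda\,d_y\le d_{\lambda y}\le\lambda d_y$, and the same holds for $\sigma_y$. The function $\sigma_y$ is $1$-Lipschitz for $d_y$, and $\sigma_y\le d_y(o,\cdot)$. For any link with $(\ra,\rb)\ne(0,0)$ and any $x>0$,
\begin{equation}\label{inv}
y=\frac{x^2}{\ra^2+\rb x}\quad\Longrightarrow\quad \tfrac12d_y\le x\le d_y .
\end{equation}
We also use the numerical inequality
\begin{equation}\label{num}
2\sum_{k\ge j}\exp(-2^k)\le\exp(-2^{j-1}),\qquad j\ge1 .
\end{equation}

Let $\nu$ be a finitely supported probability measure on $\Theta$. For $k\ge1$ put
\[
r_k^\nu(\theta)=\sigma_{2^k}(\theta)\wedge\min\big\{r\ge0:\ \nu\{t:d_{2^k}(\theta,t)\le r\}\ge\exp(-2^k)\big\}.
\]
The next lemma adapts the processes peaked at a random point that are used in \citet{T90}.

\begin{lemma}\label{bump}
Let $\tau$ have law $\nu$. The family
\[
\chi^\nu_t=\frac1{14}\sum_{k\ge1}\big[\tfrac12r_k^\nu(\tau)-d_{2^k}(t,\tau)\big]_+,\qquad t\in\Theta,
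\]
has Lipschitz paths and satisfies Assumption \ref{ass} with $\Psi=|\cdot|$ and $\rc=1$. Moreover, $28\chi_\tau^\nu=\sum_kr_k^\nu(\tau)$.
\end{lemma}

\begin{proof}
On the support of $\nu$ we have $r_k^\nu=0$ for large $k$, so the sum is finite. Only Assumption \ref{ass} needs proof. Put $E_k(o)=\emptyset$ and
\[
E_k(t)=\big\{\theta\in\operatorname{supp}\nu:\ d_{2^k}(t,\theta)<\tfrac12r_k^\nu(\theta)\big\}.
\]
If $\theta^*$ maximizes $r_k^\nu$ on $E_k(t)$, then $E_k(t)$ lies in a closed $d_{2^k}$-ball with center $\theta^*$ and radius less than $r_k^\nu(\theta^*)$. Hence $\nu(E_k(t))\le\exp(-2^k)$.

For every link $\ell=(s,t)$,
\[
14|\Delta_\ell|\le\sum_{k\ge1}d_{2^k}(\ell)\,\mathbf 1\{\tau\in E_k(s)\cup E_k(t)\}.
\]
When $s=o$, this follows from $r_k^\nu(\tau)-d_{2^k}(t,\tau)\le\sigma_{2^k}(t)\le d_{2^k}(o,t)$. In particular, $\Delta_\ell=0$ if $\ra(\ell)=\rb(\ell)=0$.

For the other links, let $x$ and $y$ be related as in \eqref{inv}. If $y\le1$, then \eqref{num} gives $\rP\{\Delta_\ell\ne0\}\le e^{-1}\le e^{-y}$. If $y>1$, choose $j\ge2$ with $2^{j-2}<y\le2^{j-1}$. By \eqref{num}, outside an event of probability at most $e^{-y}$,
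\[
14|\Delta_\ell|\le\sum_{k<j}d_{2^k}(\ell)\le(2+\sqrt2)\,d_{2^{j-1}}(\ell)\le4(2+\sqrt2)\,x<14x .
\]
In both cases $\rP\{|\Delta_\ell|\ge x\}\le e^{-y}$.
\end{proof}

The second lemma passes from one good point for each measure to a single sequence that is good at all points. For constant $V$ it is close to the equalizing-measure argument of \citet{B12}.

\begin{lemma}\label{kkm}
Let $V:\Theta\to[0,\infty]$. Suppose that every finitely supported $\nu$ has a point $\theta$ in its support with $\sum_kr_k^\nu(\theta)\le V(\theta)$. Then $\Gamma_\cT\le3V+3\sigma_1$ for some admissible $\cT$.
\end{lemma}

\begin{proof}
$1^0$. Let $F\subset\Theta$ be finite. In the simplex of probability measures on $F$, consider the sets
\[
C_\theta=\Big\{\nu:\sum_kr_k^\nu(\theta)\le V(\theta)\Big\},\qquad\theta\in F.
\]
They are closed, because $\nu\mapsto r_k^\nu(\theta)$ is lower semicontinuous. By hypothesis, the face spanned by any $F'\subset F$ is covered by the sets $C_\theta$, $\theta\in F'$. The Knaster--Kuratowski--Mazurkiewicz lemma states that closed sets with this property have a common point $\nu$.

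The functions $r_k=r_k^\nu$ have two properties on $F$:
\begin{itemize}
\item[(a)] $\sum_kr_k\le V$;
\item[(b)] if $r_k(t_j)<\sigma_{2^k}(t_j)$ for $j=1,\dots,n$, and $d_{2^k}(t_j,t_l)>r_k(t_j)+r_k(t_l)$ for $j\ne l$, then $n\le\exp(2^k)$.
\end{itemize}
Indeed, in (b) the closed balls with centers $t_j$ and radii $r_k(t_j)$ are disjoint, and each has mass at least $\exp(-2^k)$.

For each $F$, conditions (a) and (b) define a non-empty closed subset of the compact space $\prod_{k,\theta}[0,\sigma_{2^k}(\theta)]$. These subsets decrease as $F$ grows. So there are functions $r_k$ satisfying (a) and (b) on all of $\Theta$.

$2^0$. Fix $k$ and write $d=d_{2^k}$, $\sigma=\sigma_{2^k}$. Put
\[
\tilde r=r_k+2^{-k}\sigma_1,\qquad\Theta_k=\{\theta:\ 2\tilde r(\theta)<\sigma(\theta)\}.
\]
Call a set \emph{separated} if $d(s,t)>\tilde r(s)+\tilde r(t)$ for any two of its points. By (b), a separated subset of $\Theta_k$ has at most $\exp(2^k)$ points.

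We claim that $\inf_{\Theta_k}\tilde r>0$. Otherwise, since $0<\sigma\le4^k\tilde r$ on $\Theta_k$, there are $t_j\in\Theta_k$, $j\ge1$, with $\sigma(t_{j+1})\le\sigma(t_j)/3$. For $j<l$,
\[
d(t_j,t_l)\ge\sigma(t_j)-\sigma(t_l)\ge\tfrac12\big[\sigma(t_j)+\sigma(t_l)\big]>\tilde r(t_j)+\tilde r(t_l).
\]
This gives an infinite separated set, a contradiction.

We now build $T_k$. Among the remaining points of $\Theta_k$, choose $t$ at which $\tilde r$ is at most twice its infimum over these points. Remove every remaining $\theta$ with $d(\theta,t)\le\tilde r(\theta)+\tilde r(t)$, and repeat. The chosen points are separated, so the procedure stops with a set $T_k$ of at most $\exp(2^k)$ points.

By construction $d(\cdot,T_k)\le3\tilde r$ on $\Theta_k$, while $\sigma\le2\tilde r$ outside $\Theta_k$. Summing over $k$ and using (a) proves the lemma.
\end{proof}

\paragraph{Proof of (i)}
This is the standard generic chaining argument. Put $Y_t=\Psi(\chi_t)$ and $Y_o=0$. Define a semi-metric on $\Theta\cup\{o\}$ by
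\[
\rho_y(s,t)=d_y(s,t)\wedge[\sigma_y(s)+\sigma_y(t)],\qquad\rho_y(o,t)=\sigma_y(t).
\]
By \eqref{inv}, $\rP\{\Psi(\Delta_\ell)>d_y(\ell)\}\le\rc e^{-y}$. Sub-additivity and an approximation of the infimum defining $\sigma_y$ give $\rP\{Y_t>\sigma_y(t)\}\le2\rc e^{-y}$. Since $Y_s\ge0$, it follows that
\begin{equation}\label{tail}
\rP\{Y_t-Y_s>\rho_y(s,t)\}\le2\rc e^{-y},\qquad s,t\in\Theta\cup\{o\}.
\end{equation}

Let $j\ge1$ be the smallest integer with $2^j\ge z$, so that $2^j\le2z$. Put $S_{j-1}=\{o\}$ and $S_k=T_k\cup\{o\}$ for $k\ge j$. Then $\operatorname{card}(S_{k-1}\times S_k)\le\exp(2^{k+1})$. Apply \eqref{tail} with $y=2^{k+2}$ and use \eqref{num}. With probability at least $1-\rc e^{-z}$,
\[
Y_t-Y_s\le4\rho_{2^k}(s,t)\qquad\forall k\ge j,\quad\forall(s,t)\in S_{k-1}\times S_k .
\]

Fix $\theta$ with $\Gamma_\cT(\theta)<\infty$. Let $\pi_k$ be a point of $S_k$ nearest to $\theta$ for $\rho_{2^k}$. Then $\Gamma_k:=\rho_{2^k}(\theta,\pi_k)$ is the $k$-th term of $\Gamma_\cT(\theta)$. On the above event, for all $n\ge j$,
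\[
Y_{\pi_n}\le4\Big[2\sigma_z(\theta)+\Gamma_j+\sum_{k>j}(\Gamma_k+2\Gamma_{k-1})\Big]\le8\sigma_z(\theta)+12\Gamma_\cT(\theta).
\]
By \eqref{tail} and the Borel--Cantelli lemma, a.s.\ $Y_\theta\le Y_{\pi_n}+\Gamma_n$ for all large $n$. Since $\Gamma_n\to0$, (i) follows.

\paragraph{Proof of (ii)}
Let $E$ be an event of probability $e^{-y}$. By \eqref{inv}, the family
\begin{equation}\label{two}
\chi_t=\tfrac12\sigma_y(t)\mathbf 1_E,\qquad \Psi=|\cdot|,
\end{equation}
satisfies Assumption \ref{ass} with $\rc=1$. Hence $\sigma_y\le2U$ for all $y<z$. Letting $y\uparrow z$ gives $\sigma_1\le\sigma_z\le2U$.

The family of Lemma \ref{bump} crosses $U$ with probability less than one. So some $\theta\in\operatorname{supp}\nu$ satisfies $\sum_kr_k^\nu(\theta)\le28U(\theta)$. Lemma \ref{kkm} gives $\Gamma_\cT\le84U+3\sigma_1\le90U$. \qed

\subsection{Proof of Theorem \ref{th3}}

(i) Let $Z=\sup_\theta[\Psi(\chi_\theta)-64\Sigma_{q,\delta}(\theta)-12\Gamma_\cT(\theta)]_+$, and let $s\ge8$. If $qs\le8z_{q,\delta}(\theta)$, then $8\sigma_{qs}(\theta)\le64\Sigma_{q,\delta}(\theta)$. This case always occurs when $s=8$. In the opposite case $\sigma_q(\theta)\le\delta e^{s/8}$, and so
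\[
8\sigma_{qs}(\theta)\le8s\delta e^{s/8}\le\delta e^{3s/4}.
\]
Theorem \ref{th2}(i) with $z=qs$ now gives $\rP\{Z>0\}\le\rc e^{-8q}$ and $\rP\{Z>\delta e^{3s/4}\}\le\rc e^{-qs}$. Therefore
\[
\rE Z^q\le\rc\delta^q\Big[e^{-2q}+\frac{3q}4\int_8^\infty e^{-qs/4}\,\rd s\Big]=4e^{-2q}\rc\delta^q\le\rc\delta^q .
\]

(ii) By Markov's inequality, $\rP^*(U+e\delta)\le e^{-q}$. The bound on $\Gamma_\cT$ follows from Theorem \ref{th2}(ii). Next, the family \eqref{two} gives
\begin{equation}\label{pt}
\sigma_y(\theta)\le2U(\theta)+2\delta e^{y/q},\qquad y\ge1 .
\end{equation}
Take $y=q\ln(e+\sigma_q(\theta)/(4\delta))\ge q$. Then $2\delta e^{y/q}\le2e\delta+\sigma_y(\theta)/2$, so $\sigma_y(\theta)\le4(U(\theta)+e\delta)$. Finally, $z_{q,\delta}(\theta)\le y+q\ln4\le5y/2$, so $\Sigma_{q,\delta}(\theta)\le5\sigma_y(\theta)/2$. \qed

\subsection{Proof of Proposition \ref{pr1}}

Let $\Theta'=\{1,\dots,n^2\}$. The other points of $\Theta$ are the $n$-element subsets $S$ of $\Theta'$, the $(n+1)$-element subsets $T$, and a copy $T'$ of each $T$. Join $o$ to each $S$ by an edge of length $2$. Use edges of length $1$ to join $S$ to $T$ if $S\subset T$, $T$ to $T'$, and $T'$ to $\theta$ if $\theta\in T$. Let $\rb$ be the graph distance.

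Put $N=\binom{n^2-1}{n}$. The four layers contain at most $2N$, $n^2N$, $nN$ and $n^2N$ edges.

\smallskip
(i) Let $\theta\in\Theta'$ and $u>20\ln n+11$. Choose $S$ uniformly among the $N$ sets not containing $\theta$, put $T=S\cup\{\theta\}$, and use the chain $o,S,T,T',\theta$. In layer $j$ take the threshold $\rb(\ell)(z+2+\ln n_j)$, where $(n_1,\dots,n_4)=(1,n^2,n,n^2)$.

The margin is $u-20\ln n-10>1$, and each edge is used with probability at most $1/N$. Also $\rE[W_\ell-x]_+=\rb(\ell)e^{-x/\rb(\ell)}$. Theorem \ref{th1}, with $U=\infty$ outside $\Theta'$, bounds the crossing probability by $(4+1+1+1)e^{-z-2}\le e^{-z}$.

\smallskip
(ii) For each $\theta\in\Theta'$ choose a chain of minimal cost $\sum\rb(\ell)z(\ell)$. We may assume that all these costs are below $21\ln n=7z$. Replace each link by a fixed shortest path in the graph. Since $z(\ell)\ge z$, the resulting walk to $\theta$ has length less than $7$. A backward step would make its length at least $7$, so the walk has the form $o,S_\theta,T_\theta,T'_\theta,\theta$.

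To each edge assign the largest value of $e^{z-z(\ell)}$ over the links in use whose path contains that edge. These weights are at most $1$, and their sum is at most $4$. Let $p_1,\dots,p_4$ be the weights along the walk to $\theta$. The cost of the chain to $\theta$ is at least $5z-\ln(p_1^2p_2p_3p_4)$.

We always have $\theta\in T_\theta$. If $\theta\notin S_\theta$, the pair $(S_\theta,T_\theta)$ determines $\theta$. Counting how often an edge or a pair of edges can occur, we get
\[
\sum_\theta p_4\le4,\qquad\sum_\theta(p_2+p_3)\le4(n+1),\qquad\sum_{\theta:\,\theta\in S_\theta}p_1\le4n,\qquad
\sum_{\theta:\,\theta\notin S_\theta}(p_2+p_1p_3)\le20 .
\]
Divide each inequality by its right-hand side, add them, and average over the $n^2$ values of $\theta$. For some $\theta$, each of the four summands is at most $4n^{-2}$ times the corresponding bound.

For this $\theta$ we have $p_4\le Cn^{-2}$. If $\theta\in S_\theta$, then $p_1,p_2,p_3\le C/n$. Otherwise $p_2\le Cn^{-2}$ and $p_1p_3\le Cn^{-2}$. In both cases $p_1^2p_2p_3p_4\le Cn^{-6}$, so the cost is at least $21\ln n-C$. \qed

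\subsection{Proof of Proposition \ref{pr2}}

Put $f_j(t)=\sqrt{y_j}\,[(1-\e)A(\theta_j)-\ra(t,\theta_j)]_+$. If $f_j(t)>0$, then $\e A(\theta_j)<A(t)<2A(\theta_j)$. So at each point at most one $f_j$ is non-zero. Also $f_j\le\sqrt{y_j}A$ and $|f_j(s)-f_j(t)|\le\sqrt{y_j}\,\ra(s,t)$.

Take disjoint events $E_j$ with $\rP(E_j)\le e^{-y_j}/2$ and total probability $1\wedge\frac12\sum_je^{-y_j}$. Let $\chi=\sum_jf_j\mathbf 1_{E_j}$. For a link $\ell$ and $x>0$, the event $\{|\Delta_\ell|\ge x\}$ is a union of at most two events $E_j$, each with $y_j\ge x^2/\ra^2(\ell)$. Hence Assumption \ref{ass} holds. On $E_j$ we have $\chi_{\theta_j}>U(\theta_j)$. \qed

\section{Proofs of Corollary \ref{cor} and Theorem \ref{th4}}\label{s5}

\subsection{Proof of Corollary \ref{cor}}

Here $\sigma_y=A\sqrt y$. Since $\rP\{|g|\ge\sqrt{y/2}\}\ge e^{-y}$ for $y\ge1$, inequality \eqref{pt} still holds. As before, $\sigma_1\le\Sigma_{q,\delta}\le10(U+e\delta)$.

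We use Theorem 1.3 of \citet{vH}, which states the following. On a finite set, let $\chi$ be centered Gaussian, and let $X$ be centered with
\[
\rP\{|X_s-X_t|>x\}\le2\exp\big\{-x^2/(2\rE(\chi_s-\chi_t)^2)\big\}.
\]
Then $\rE\max_t(X_t+m_t)\le\rE\max_t(c_0\chi_t+m_t)$ for all real numbers $m_t$, where $c_0$ is an absolute constant.

Let $\nu$ be finitely supported; we may assume that $U$ is finite on its support. Apply this theorem on $\operatorname{supp}\nu\cup\{o\}$. Take for $X$ the family $\chi^\nu$ multiplied by an independent random sign, and put $X_o=m_o=0$, $m_t=-c_0U(t)$. We obtain
\[
\tfrac12\rE\big[\chi^\nu_\tau-c_0U(\tau)\big]_+\le c_0\delta .
\]
So the hypothesis of Lemma \ref{kkm} holds with $V=28c_0(U+2\delta)$, and the corollary follows. \qed

\subsection{Proof of Theorem \ref{th4}}

\paragraph{Preliminaries}
Unless stated otherwise, $C$ depends only on $d$ and $p$. For $H\in\mathbb L_2(\bR^d)$ put
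\[
\eta_h^H(t)=V_h^{-1/2}\int H\big((t-u)/h\big)b(\rd u),\qquad
Z_v(H)=\sup_{V_h\le v}\big|\|\eta^H_h\|_p-\mathrm m_p\|H\|_2\big|.
\]
Fix a Schwartz function $\zeta$ such that $|\zeta|\ge1$ on $Q$ and $\widehat\zeta$ is supported in the unit ball. Put $\|f\|_*=\|\zeta f\|_{\mathbb L_{\bar p}(\bR^d)}$. This norm dominates the norm of $\mathbb L_p(Q)$.

Call a functional of $b$ \emph{$s$-Lipschitz} if shifting $b$ by $f\in\mathbb L_2(\bR^d)$ changes it by at most $s\|f\|_2$. By Gaussian concentration, such a functional $Z$ satisfies
\begin{equation}\label{conc}
\rP\{\pm(Z-\rE Z)>x\}\le e^{-x^2/(2s^2)},\qquad x>0 .
\end{equation}
By Young's inequality, the shift changes $\eta_h^H$ by a function whose $\mathbb L_{\bar p}(\bR^d)$-norm is at most
\begin{equation}\label{young}
V_h^{1/\bar p}\|H\|_r\|f\|_2,\qquad 1/r=1/2+1/\bar p,\quad r\in[1,2].
\end{equation}
The next lemma is proved in the Appendix.

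\begin{lemma}\label{smooth}
Let $H$ be a Schwartz function with $\|H\|_1+\|H\|_2\le\kappa$ and $\big\||x|\,|\nabla H|\big\|_2\le\kappa M$, where $M\ge2$. Then
\[
\rE\sup_{h\in(0,1]^d}\|\eta_h^H\|_*^2\le C\kappa^2\ln M,\qquad\lim_{v\to0}\rE Z_v(H)=0 .
\]
\end{lemma}

\paragraph{Proof of (i)}
$1^0$. Let $\Phi$ be a radial Schwartz function with $0\le\widehat\Phi\le1$, such that $\widehat\Phi=1$ for $|\omega|\le1$ and $\widehat\Phi=0$ for $|\omega|\ge2$. Put $N_j=8^{2^j}$, $\Phi_j=N_j^d\Phi(N_j\cdot)$ and
\[
H_j=K*\Phi_j\quad(j\ge0),\qquad K_j=H_j-H_{j-1}\quad(j\ge1).
\]
These are Schwartz functions, and $H_j\to K$ in $\mathbb L_2$. The spectrum of $K_j$ lies in $\{N_{j-1}\le|\omega|\le2N_j\}$, and $|\widehat K_j|\le|\widehat K|$. Each $\omega$ belongs to at most two of these annuli. So \eqref{log} gives
\begin{equation}\label{sum}
\sum_{j\ge1}2^j\|K_j\|_2^2<\infty .
\end{equation}
Since $K$ vanishes outside $Q$ and $\|K\|_1\le1$,
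\[
\|K_j\|_1\le2^{d/2}\|K_j\|_2+\int_{\bR^d\setminus Q}\big(|\Phi_j|+|\Phi_{j-1}|\big)\le C\big(\|K_j\|_2+2^{-j}\big).
\]
By Young's inequality,
\[
\big\||x|\,|\nabla K_j|\big\|_2\le\big\|(1+|x|)K\big\|_2\,\big\|(1+|x|)\,|\nabla(\Phi_j-\Phi_{j-1})|\big\|_1\le CN_j .
\]
Lemma \ref{smooth}, with $\kappa=C(\|K_j\|_2+2^{-j})$ and $M=C2^jN_j$, now yields
\begin{equation}\label{block}
\rE\sup_h\|\eta_h^{K_j}\|_*^2\le C\big(2^j\|K_j\|_2^2+2^{-j}\big).
\end{equation}

$2^0$. Fix $h$ and put $f_j=\zeta\eta_h^{K_j}$. White noise is a.s.\ a tempered distribution, and $h\in(0,1]^d$. Hence the spectrum of $f_j$ lies in
\[
\{\omega:\ N_{j-1}-1\le|h\omega|\le2N_j+1\}.
\]
For indices $j$ of one parity, the inner radius of each annulus is at least three times the outer radius of the preceding one. So for any signs $\epsilon_j$ there is a smooth function of $|h\omega|$ equal to $\epsilon_j$ on the $j$-th annulus and satisfying Mikhlin's condition in the variable $h\omega$, uniformly in the signs.

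Multiplier norms on $\mathbb L_{\bar p}(\bR^d)$ are invariant under linear changes of variables. Mikhlin's theorem therefore gives $\|\sum f_j\|\le C\|\sum\epsilon_jf_j\|$ in $\mathbb L_{\bar p}(\bR^d)$ for finite sums over one parity, with $C$ independent of $h$. Average over the signs, use that $\mathbb L_{\bar p}$ has type $2$, and add the two parities. We get
\[
\big\|\eta_h^{H_{n'}-H_n}\big\|_*^2\le C\sum_{n<j\le n'}\|\eta_h^{K_j}\|_*^2,\qquad n<n' .
\]
Take the maximum over a finite set of bandwidths, take expectations, and let $n'\to\infty$. The limit is justified by the identity $\rE\|\eta_h^H\|_*^{\bar p}=C\|H\|_2^{\bar p}$. By \eqref{sum} and \eqref{block},
\[
\alpha_n:=\rE\sup_h\|\eta_h^{K-H_n}\|_*<\infty,\qquad\alpha_n\to0 .
\]

$3^0$. Put $\varrho(v)=\rE Z_v(K)$. This function is non-decreasing, and for every $n$
\[
\varrho(v)\le\rE Z_v(H_n)+\alpha_n+\mathrm m_p\|K-H_n\|_2 .
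\]
By Lemma \ref{smooth}, $\varrho$ is bounded and $\varrho(0+)=0$. Since $\|K\|_r\le1$, \eqref{young} shows that $Z_v(K)$ is $v^{1/\bar p}$-Lipschitz. The probability bound follows from \eqref{conc}.

For the moment bound, put $v_k=ve^{-k}$ and split the bandwidths into the layers $v_{k+1}<V_h\le v_k$, $k\ge0$. By \eqref{conc}, the expectation is at most
\[
\sum_{k\ge0}v_{k+1}^{-q/2}\,\rE\big[Z_{v_k}(K)-\varrho(v_k)-\e\big]_+^q
\le C(q)\sum_{k\ge0}v_k^{\frac q{\bar p}-\frac q2}\exp\big\{-\tfrac12\e^2v_k^{-2/\bar p}\big\}.
\]
The stated bound follows because $v_k^{-2/\bar p}\ge v^{-2/\bar p}+e^{2k/\bar p}-1$.

\paragraph{Proof of (ii)}
Let $\mathbb X$ be the Banach space of continuous functions on $\bR^d$ that vanish outside $Q$ and have finite norm
\[
\|K\|_{\mathbb X}=\|K\|_\infty+\Big(\int|\widehat K(\omega)|^2w(|\omega|)\,\rd\omega\Big)^{1/2}.
\]
We drop the normalization of $K$ and write $\xi_h$ for $\xi_{(h,\dots,h)}$. For a non-degenerate closed interval $J\subset(0,1]$ with rational endpoints, put
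\[
S_J(K)=\rE\sup_{h\in J\cap\mathbb Q}\|\xi_h\|_1 .
\]
This is a lower semicontinuous seminorm on $\mathbb X$ with values in $[0,\infty]$.

$1^0$. We show that $S_J$ is unbounded on the unit ball. Fix a non-zero smooth function $\beta$ supported in $Q$, with $0\le\beta\le1$, and let $K^N(x)=\beta(x)\cos(Nx_1)$. For each $\e>0$ we have $w(r)\le\e\ln(e+r)+C_\e$. Since $\widehat\beta$ decays rapidly, it follows that $\|K^N\|_{\mathbb X}=o(\sqrt{\ln N})$.

For the kernel $K^N$,
\[
\|\xi_h\|_1\ge\int\xi_h(t)\beta(t)\cos(Nt_1/h)\,\rd t=\int\vartheta_h(u)\,b(\rd u),
\]
where $\vartheta_h$ vanishes outside $2Q$. The product formula for cosines and an integration by parts give, uniformly in $u$ and $h\in J$,
\[
\vartheta_h(u)=\tfrac12F_h(u)\cos(Nu_1/h)+O(N^{-1}),\qquad F_h(u)=h^{-d}\int\beta\big((t-u)/h\big)\beta(t)\,\rd t .
\]
The functions $F_h$, $h\in J$, are supported in $2Q$ and uniformly bounded in $C^1$. Their $\mathbb L_2$-norms are bounded below, since $\int F_h=(\int\beta)^2$.

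Choose at least $c\sqrt N$ rationals $h\in J$ whose frequencies $N/h$ differ pairwise by at least $\sqrt N$. Here and below $c>0$ depends only on $J$ and $\beta$. Another integration by parts gives, for distinct chosen $h,h'$,
\[
\|\vartheta_h\|_2^2=\tfrac18\|F_h\|_2^2+O(N^{-1}),\qquad\langle\vartheta_h,\vartheta_{h'}\rangle=O(N^{-1/2}).
\]
So the $\vartheta_h$ are $c$-separated in $\mathbb L_2$ for large $N$. Sudakov's minoration gives $S_J(K^N)\ge c\sqrt{\ln N}$, and hence $S_J(K^N)/\|K^N\|_{\mathbb X}\to\infty$.

$2^0$. The sets $\{S_J\le n\}$ are closed, convex and symmetric, so by $1^0$ they have empty interior. By Baire's theorem, some $K\in\mathbb X$ has $S_J(K)=\infty$ for all $J$; we normalize it in $\mathbb L_2$.

By duality, $\sup_{h\in J\cap\mathbb Q}\|\xi_h\|_1$ is the supremum of the absolute values of a countable centered Gaussian family. By the zero--one law and Fernique's theorem, such a supremum is either integrable or a.s.\ infinite. It is therefore a.s.\ infinite for every $J$. \qed

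\section{Appendix}

\paragraph{Proof of Lemma \ref{smooth}}
For $n\in\{0,1,\dots\}^d$ put $|n|=n_1+\dots+n_d$ and $\mathcal B_n=\prod_l[e^{-n_l-1},e^{-n_l}]$. In the coordinates $\ln h$, the box $\mathcal B_n$ is a unit cube. On it, $e^{-|n|-d}\le V_h\le e^{-|n|}$.

Fix $t$. The Gaussian process $h\mapsto\eta_h^H(t)$ has standard deviation at most $\kappa$. The derivative of $V_h^{-1/2}H(\cdot/h)$ with respect to $\ln h_l$ has $\mathbb L_2$-norm $\|H/2+x_l\partial_lH\|_2\le2\kappa M$. So the canonical distance of the process is at most $C\kappa M|\ln h-\ln h'|$. Dudley's inequality and \eqref{conc} give, for $0<\delta\le1/2$,
\begin{gather*}
\Big\|\sup_{h\in\mathcal B_n}|\eta^H_h(t)|\Big\|_{\mathbb L_{\bar p}(\rP)}\le C\kappa\sqrt{\ln M},\\
\Big\|\sup_{h,h'\in\mathcal B_n,\ |\ln h-\ln h'|\le\delta}|\eta^H_h(t)-\eta^H_{h'}(t)|\Big\|_{\mathbb L_{\bar p}(\rP)}\le C\kappa M\delta\sqrt{\ln(1/\delta)} .
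\end{gather*}
Put
\[
Y_n=\sup_{h\in\mathcal B_n}\|\eta^H_h\|_*,\qquad
O_n=\sup_{h,h'\in\mathcal B_n,\ |\ln h-\ln h'|\le\delta}\|\eta^H_h-\eta^H_{h'}\|_* .
\]
By Fubini's theorem, $\rE Y_n\le C\kappa\sqrt{\ln M}$ and $\rE O_n\le C\kappa M\delta\sqrt{\ln(1/\delta)}$.

By \eqref{young}, the variables $Y_n$, $O_n$ and $\|\eta_h^H\|_p$, $h\in\mathcal B_n$, are $s_n$-Lipschitz with $s_n=C\kappa e^{-|n|/\bar p}$. Therefore
\[
\rE\sup_nY_n^2\le2\sup_n(\rE Y_n)^2+2\sum_n\operatorname{Var}Y_n\le C\kappa^2\ln M .
\]
This is the first assertion.

Next, $\rE\|\eta_h^H\|_p^p=\mathrm m_p^p\|H\|_2^p$. By \eqref{conc}, the $\mathbb L_p(\rP)$-distance between $\|\eta_h^H\|_p$ and its mean is at most $Cs_n$. Hence
\[
\rE\big|\|\eta_h^H\|_p-\mathrm m_p\|H\|_2\big|\le Cs_n,\qquad h\in\mathcal B_n .
\]
In each box take a $\delta$-net, in the coordinates $\ln h$, with at most $C\delta^{-d}$ points. Only boxes with $|n|\ge\ln(1/v)-d$ meet $\{V_h\le v\}$. Sum the last bound over the nets of these boxes, and use $\sup_nO_n\le\sup_n\rE O_n+\sum_n|O_n-\rE O_n|$ over the same boxes. This gives
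\[
\rE Z_v(H)\le C\kappa M\delta\sqrt{\ln(1/\delta)}+C\delta^{-d}\sum_{|n|\ge\ln(1/v)-d}s_n .
\]
Let $v\to0$ and then $\delta\to0$. \qed

\end{document}
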